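\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DT}[1]{DT(#1)}

\title{On the Exact Complexity of the Minimum Consistent Subset Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $S$ of a set $P$ of $n$ colored points in the plane is {\em consistent} if the nearest neighbor rule on $S$ recovers the color of every point of $P$. Biniaz et al.\ (2018) compute a smallest consistent subset in $n^{O(\sqrt k)}$ time, where $k$ is its size; in the worst case this is $2^{O(\sqrt n\log n)}$. We determine the right exponent, up to a constant factor, over the whole range of $k$. We obtain:
\begin{enumerate}
\item A deterministic algorithm with running time $(2n/k)^{O(\sqrt k)}$, which is always $2^{O(\sqrt n)}$. It also applies to discrete $k$-median, facility location, and hitting sets of disks.
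\item A matching lower bound under the Exponential Time Hypothesis, for every growth rate of $k$ and already for two colors.
\item A combinatorial bound that drives the algorithm: the Delaunay triangulations of all subsets of $n$ points in general position together contain only $O((n/\ell)^4)$ edge-disjoint matchings of size $\ell$, if each matching is taken from a single triangulation.
\end{enumerate}
The proofs use random sampling, circle packings, weighted planar separators, and dynamic programming.
\end{abstract}

\section{Introduction}

A nearest neighbor classifier becomes cheaper to store and to query when training points are discarded, and Hart~\cite{Hart} formalized which points may go. Given a set $P$ of $n$ colored points in the plane, a nonempty set $S\subseteq P$ is a {\em consistent subset} if, for each $p\in P$, every point of $S$ that is nearest to $p$ has the color of $p$. Equivalently, each closed Voronoi cell of $S$ contains points of one color only. The task is to find a smallest such set; we denote its size by $k$. Some authors only require one of the nearest points to have the right color. Our results hold under both conventions, and the input need not be in general position.

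The problem is NP-hard for three colors (Wilfong~\cite{Wilfong}) and for two colors (Khodamoradi et al.~\cite{KKR}). Biniaz, Cabello, Carmi, De Carufel, Maheshwari, Mehrabi, and Smid~\cite[Theorem~1]{Biniaz} solved it in $n^{O(\sqrt k)}$ time, which to our knowledge is the best previous bound. They guess a separator of the Voronoi diagram of an optimal solution, following Hwang et al.~\cite{HCL} and Marx and Pilipczuk~\cite{MP}. Chitnis~\cite{Chitnis} ruled out $f(k)\,n^{o(\sqrt k)}$ time under the Exponential Time Hypothesis (ETH). His bound leaves room for a faster algorithm when $k=n^{1-o(1)}$, which is where $n^{O(\sqrt k)}$ is largest. For consistent subsets in graph metrics, see Ganian et al.~\cite{GVW}.

The same logarithm in the exponent appears in other uses of Voronoi separators, for example for $k$-median~\cite{Bane}. De Berg et al.\ removed such a logarithm for the Euclidean traveling salesman problem~\cite{TSP} and for intersection graphs of similarly sized fat objects~\cite{Framework}. They separate the input by a square, and they rely on packing properties that Delaunay triangulations do not have.

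In Section~\ref{algorithm-section} we solve the problem in $(2n/k)^{O(\sqrt k)}$ time. This agrees with $n^{O(\sqrt k)}$ for $k\leqslant n^{1-\varepsilon}$, has an asymptotically smaller exponent for every $k=n^{1-o(1)}$, and lowers the worst case from $2^{O(\sqrt n\log n)}$ to $2^{O(\sqrt n)}$. In Section~\ref{lower-section} we show that, under ETH, the exponent is optimal throughout. The main new ingredient is a bound on edge-disjoint Delaunay matchings, whose proof we defer to Section~\ref{matching-section}. We work in the real RAM model, and logarithms have base two.

\section{A Faster Subexponential Algorithm}
\label{algorithm-section}

A separator of the unknown solution $S$ has $O(\sqrt k)$ points, and the algorithm of~\cite{Biniaz} spends $\log n$ bits to name each of them. We will walk along the separator and name each point by its position in a short list attached to the previous point. The difficulty is that the lists cannot depend on $S$, whereas the Delaunay neighbors of a point can change completely from one subset to another. We show that suitable lists nevertheless exist, so that a step costs $O(\log(2n/k))$ bits on average. The algorithm finds these lists by running itself with smaller values of $k$.

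\subsection{Selecting Delaunay Triangles}

A point set is in {\em general position} if it has no three collinear and no four cocircular points. We write $\DT{S}$ for the Delaunay triangulation of such a set $S$. Two points form an edge of $\DT{S}$ exactly when they lie on the boundary of a disk with no point of $S$ in its interior.

We solve the following {\em triangle selection problem}. The input has a set $P$ of $n$ points in general position whose convex hull is a triangle $\Delta$ with vertex set $F$, and an integer $k$ with $1\leqslant k\leqslant n$. A triangle spanned by $P$ can carry one of $O(1)$ labels, and every labeled triangle has a given cost in $\RR\cup\{\infty\}$. Some pairs of labeled triangles that share an edge are declared {\em forbidden}. A solution is a set $S$ with $F\subseteq S\subseteq P$ and $|S|\leqslant k+3$, together with a labeling of the triangles of $\DT{S}$ that has no forbidden pair. We want to minimize the total cost of these triangles.

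In this problem $S$ always contains $F$. For every $u\in P$ we fix a ray $\rho_u$ from $u$ that contains no other point of $P$. For $u\in F$ we let it point away from $\Delta$. The next lemma is a form of inclusion--exclusion for disks; compare~\cite{Edelsbrunner}.

\begin{lemma}
\label{euler-lemma}
For every disk $D$ that avoids $F$, we can compute in polynomial time numbers $\psi_D(\tau)$ such that, for every $S$, the sum of $\psi_D(\tau)$ over the triangles $\tau$ of $\DT{S}$ is $1$ if $S\cap D\neq\emptyset$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Let $\psi_D(\tau)$ be the number of vertices $u\in D$ of $\tau$ at which $\rho_u$ enters $\tau$, minus half the number of edges of $\tau$ contained in $D$, plus $1$ if $\tau\subseteq D$. The sum counts the vertices, minus the edges, plus the triangles of the subgraph of $\DT{S}$ induced by $S\cap D$. Since $D$ is convex, every bounded face of this subgraph is a triangle of $\DT{S}$. By Euler's formula it remains to show that the subgraph is connected.

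Any $a,b\in S\cap D$ lie on the boundary of a disk $D'\subseteq D$. If no point of $S$ is interior to $D'$, then $ab$ is an edge. If $s\in S$ is interior to $D'$, then $D'$ contains a disk through $a,s$ and a disk through $s,b$. Both have fewer interior points than $D'$, and we conclude by induction.
\end{proof}

Consider now an instance of the consistent subset problem. For every ordered pair $p,q$ of differently colored points, choose a disk $D_{pq}$ that contains exactly the input points $s$ with $|ps|<|pq|$, and a disk $D'_{pq}$ that contains exactly these points and $q$. We choose both with no input point on the boundary. To get $D'_{pq}$, take the disk centered at $p$ through $q$, shrink it slightly toward $q$, and then enlarge it by a much smaller amount.

Add the vertices $F$ of a triangle $\Delta$ that has the input and all these disks in its interior. Then perturb the points infinitesimally into general position~\cite{SoS}; this does not change the contents of the disks. Use one label, forbid nothing, and give $\tau$ the cost
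\[
\sum_{(p,q)}\bigl(\psi_{D'_{pq}}(\tau)-\psi_{D_{pq}}(\tau)\bigr),
\]
except that $\Delta$ costs $\infty$. For $S\neq F$, the pair $(p,q)$ contributes $1$ to the total if $q$ is a nearest point of $S\setminus F$ to $p$ in the unperturbed input, and $0$ otherwise. Hence $S\setminus F$ is consistent if and only if $S$ has cost zero.

\subsection{The Dynamic Program}

For a set $Q$ of labeled triangles, let $X(Q)$ consist of their vertices and $F$. We call $Q$ a {\em patch} if its underlying triangles are distinct, no point of $X(Q)$ lies strictly inside any of their circumcircles, and $Q$ has no forbidden pair. Thus a patch consists of triangles of $\DT{X(Q)}$, and being a patch can be checked on at most two triangles at a time. Triangles are closed sets.

The {\em rooms} of $Q$ are the connected components of $\operatorname{int}\Delta\setminus\bigcup Q$. A {\em filling} of a room $R$ is a set $A$ of labeled triangles such that $Q\cup A$ is a patch and $\bigcup A$ is the closure $\overline R$. The interior of every triangle of $A$ then lies in $R$. Different rooms can be filled independently.

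\begin{lemma}
\label{room-lemma}
If $A_1,\dots,A_r$ are fillings of distinct rooms of a patch $Q$, then $Q\cup A_1\cup\dots\cup A_r$ is a patch.
\end{lemma}
\begin{proof}
Let $\tau$ and $\tau'$ belong to the fillings of rooms $R\neq R'$. Their interiors are disjoint. If they shared an edge, then they would cover a neighborhood of its midpoint. The midpoint would then lie in no triangle of $Q$, and so $R=R'$. Hence they do not form a forbidden pair.

Suppose that a vertex $a$ of $\tau'$ lies strictly inside the circumcircle of $\tau$. Then $a\notin F$. For a triangle $\sigma$ with circumcenter $c$ and circumradius $\varrho$, put $\pi_\sigma(x)=|xc|^2-\varrho^2$. For every $\sigma\in Q$, the function $\pi_\sigma-\pi_\tau$ is affine. It is nonpositive at the vertices of $\sigma$, nonnegative and not always zero at the vertices of $\tau$, and positive at $a$. So the segment from an interior point of $\tau$ to $a$ avoids every $\sigma\in Q$, and $a\in R$. As $R$ is open, it meets the interior of $\tau'$, a contradiction.
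\end{proof}

Let $\mathcal P$ be a family of patches that contains the empty patch. For $Q\in\mathcal P$, a room $R$ of $Q$, and $0\leqslant j\leqslant 2n$, define
\begin{equation}
\label{recurrence}
T(Q,R,j)=\min\Bigl\{\operatorname{cost}(Q'\setminus Q)+\sum_{i=1}^r T(Q',R_i,j_i)\Bigr\}.
\end{equation}
Here $Q'$ ranges over the patches of $\mathcal P$ that arise from $Q$ by adding one or more triangles inside $\overline R$. The sets $R_1,\dots,R_r$ are the rooms of $Q'$ inside $R$, possibly with $r=0$. The $j_i$ range over nonnegative integers with $|Q'\setminus Q|+\sum j_i=j$.

We process the patches by decreasing size, and optimize the $j_i$ by merging the rooms one at a time. This fills the table in $|\mathcal P|^2n^{O(1)}$ time. By Lemma~\ref{room-lemma}, every finite entry is the cost of a filling of $R$ with $j$ triangles, and the filling can be traced back. A filling of $\operatorname{int}\Delta$ is a labeled triangulation $\DT{S}$, which has $2|S|-5$ triangles. We return the best filling among the entries $T(\emptyset,\operatorname{int}\Delta,j)$ with $j\leqslant 2k+1$. It is feasible whatever $\mathcal P$ is. Our goal is a small family $\mathcal P$ for which it is optimal.

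\subsection{Nets and Short Descriptions}

A graph $G$ on $P$ is an {\em $\ell$-net} if, for every $S$, every matching of $\ell$ edges in $\DT{S}$ uses an edge of $G$. There is a greedy construction: start with no edges, and as long as some such matching avoids $G$, add it to $G$. The added matchings are edge-disjoint. By Theorem~\ref{matching-thr} in Section~\ref{matching-section}, the resulting net has at most $C_0\,\ell\,(n/\ell)^4$ edges, for an absolute constant $C_0$. We call a net with at most this many edges {\em sparse}.

Put
\[
h=\lfloor\log k\rfloor,\qquad \lambda_i=\log(2n/2^i)\quad(0\leqslant i\leqslant h),\qquad W=2^{h/2}\lambda_h=\Theta\bigl(\sqrt k\,\log(2n/k)\bigr).
\]
Every solution has $|S|\leqslant 5\cdot 2^h$. Since $\lambda_h\geqslant 1$, we have
\begin{equation}
\label{lambda-eq}
\lambda_i=\lambda_h+h-i\leqslant(1+h-i)\lambda_h,\qquad\text{and hence}\qquad (h+1)^2\lambda_0=O(W).
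\end{equation}
In particular, $2^{O(W)}$ absorbs factors polynomial in $n$. Until Section~\ref{net-section} we assume that we are given a sparse $2^i$-net $G_i$ for every $i<h$.

Let $H_i$ be the set of vertices of degree more than $2C_0(n/2^i)^4$ in $G_i$, so that $|H_i|\leqslant 2^i$. Let $E_0$ be the complete graph on $P$, and let $E_{i+1}$ consist of the edges of $G_i$ that have no endpoint in $H_i$. For every $i\leqslant h$, the maximum degree of $E_i$ is $2^{O(\lambda_i)}$. The {\em price} of a pair $uv$ is $\min\{\lambda_i\mid uv\in E_i\}$. The price of a graph on a subset of $P$ is the sum of the prices of its edges, plus $\lambda_0$ for each connected component.

We let $\mathcal P$ be the family of all patches $Q$ for which $X(Q)$ is the vertex set of a graph of price at most $C_1W$. The constant $C_1$ is fixed in Lemma~\ref{complete-lemma}.

\begin{lemma}
\label{count-lemma}
The family $\mathcal P$ has size $2^{O(W)}$ and can be listed in $2^{O(W)}$ time.
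\end{lemma}
\begin{proof}
Describe a spanning forest of the graph by a depth-first traversal. The type of each move takes $O(1)$ bits, and each root takes $O(\lambda_0)$ bits. To move from $u$ to a new vertex $v$ along an edge of price $\lambda_i$, write $h-i$ in unary, followed by the position of $v$ among the neighbors of $u$ in $E_i$. This takes $O(\lambda_i)$ bits. So the vertex set $X$ has a description of $O(W)$ bits, and we try all descriptions. All prices are at least $1$, so $|X|\leqslant C_1W$. Thus $\DT{X}$ has only $2^{O(W)}$ labeled subsets of triangles.
\end{proof}

The prices do not depend on $S$, but they are low on average in every $\DT{S}$.

\begin{lemma}
\label{weight-lemma}
For every $S$ with $|S|\leqslant5\cdot2^h$ there are weights $\omega\colon S\to[\lambda_h,\lambda_0]$ such that $\sum_{v\in S}\omega(v)^2=O(W^2)$ and every edge $uv$ of $\DT{S}$ has price at most $\max\{\omega(u),\omega(v)\}$.
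\end{lemma}
\begin{proof}
For $i<h$, take a maximal matching among the edges of $\DT{S}$ that are not in $G_i$. It has fewer than $2^i$ edges. Let $Z_i$ consist of its vertices and $H_i$. Then every edge of $\DT{S}$ with no endpoint in $Z_i$ belongs to $E_{i+1}$. Put $Z_h=S$, so that $|Z_i|\leqslant5\cdot2^i$ for all $i$.

Set $\omega(v)=\lambda_i$ for the least $i$ with $v\in Z_i$. If $i$ is the least index for which $Z_i$ contains an endpoint of an edge $uv$, then $uv\in E_i$ and $\max\{\omega(u),\omega(v)\}=\lambda_i$. Finally, \eqref{lambda-eq} gives
\[
\sum_{v\in S}\omega(v)^2\leqslant5\sum_{i=0}^h2^i\lambda_i^2\leqslant5W^2\sum_{j\geqslant0}2^{-j}(1+j)^2=O(W^2).\qedhere
\]
\end{proof}

\subsection{Separators of Low Price}

A planar graph with vertex weights $\omega$ has a balanced separator of weight $O(\|\omega\|)$, where $\|\omega\|^2=\sum_v\omega(v)^2$; see~\cite{Djidjev}. We need a separator that consists of whole triangles and has a light spanning tree. We obtain it from the circle packing argument of Miller, Teng, Thurston, and Vavasis~\cite{MTTV}. The {\em $\omega$-length} of a graph is the sum of $\omega(u)+\omega(v)$ over its edges $uv$. We use the following inequality (compare~\cite{CN}), which holds for nonnegative numbers $a_v$ on the vertices of a planar graph because its edges can be oriented with out-degree at most five:
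\begin{equation}
\label{min-eq}
\sum_{\text{edges }uv}\min\{a_u,a_v\}\leqslant5\sum_v a_v.
\end{equation}

\begin{lemma}
\label{separator-lemma}
Let $S\neq F$, and give every $v\in S$ a weight $\omega(v)\geqslant0$ and a mass $\mu(v)\geqslant 0$, with positive total mass. There are a set $K$ of triangles of $\DT{S}$ and a tree $U$ in $\DT{S}$, with the same vertex set, such that
\begin{enumerate}[$(i)$]
\item the $\omega$-length of $U$ is $O(\|\omega\|)$, and
\item every component of $\Delta\setminus\bigcup K$ contains at most $3/4$ of the mass.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale the total mass to $1$. If some vertex has mass at least $1/4$, then one triangle at that vertex and two of its edges will do. Assume that there is no such vertex.

The graph $\DT{S}$ is maximal planar. By Koebe's theorem (see~\cite{PA}), there are closed caps $B_v$, $v\in S$, on the unit sphere, with disjoint interiors, such that two caps touch exactly when their vertices are adjacent. Each component of the uncovered part of the sphere is bounded by three pairwise touching caps. Put the mass $\mu(v)$ at an interior point of $B_v$. By the centerpoint theorem (see~\cite{PA}), there is a point $o\in\RR^3$ such that every closed halfspace containing $o$ has mass at least $1/4$. No single point has that much mass, so $o$ is in the open unit ball. Apply a projective map that preserves the ball and takes $o$ to the origin. It takes caps to caps, and afterwards every open hemisphere has mass at most $3/4$. In particular no cap contains a closed hemisphere. The angular radii $r_v$ of the caps satisfy $\sum r_v^2=O(1)$, by comparing areas.

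Choose a great circle $\gamma$ uniformly at random, and let $Y$ be the set of vertices whose caps meet $\gamma$. We have $|Y|\geqslant2$. Otherwise $\DT{S}-Y$ would be connected, and its caps would lie in one open hemisphere and carry mass more than $3/4$. Every cap meets $\gamma$ in at most one arc, and caps that are consecutive along $\gamma$ touch each other. So $Y$ is the vertex set of a path in $\DT{S}$. Let $K$ be the set of triangles with at least two vertices in $Y$, and let $Y^+\supseteq Y$ be its vertex set.

To obtain $U$, start with the path. For each $z\in Y^+\setminus Y$, choose a triangle $zuv\in K$ and join $z$ to the lighter of $u$ and $v$. An edge $uv$ is chosen at most twice. By \eqref{min-eq} for the subgraph induced by $Y$, the $\omega$-length of $U$ is at most $12\,\omega(Y^+)$. Put
\[
s_z=r_z+2\max\bigl\{\min\{r_u,r_v\}\mid zuv\text{ is a triangle of }\DT{S}\bigr\}.
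\]
If $z\in Y^+$, then $\gamma$ meets $B_z$, or it meets both $B_u$ and $B_v$ for some triangle $zuv$. In either case $\gamma$ passes within distance $s_z$ of the center of $B_z$, which has probability at most $s_z$. Inequality \eqref{min-eq} with $a_v=r_v^2$ gives $\sum s_z^2=O(1)$. By Cauchy--Schwarz, the expectation of $\omega(Y^+)$ is at most $\sum\omega(z)s_z=O(\|\omega\|)$. Thus some $\gamma$ satisfies $(i)$.

For $(ii)$, let the {\em side} of a vertex outside $Y$ be the open hemisphere bounded by $\gamma$ that contains its cap. Adjacent vertices outside $Y$ have the same side. Give each triangle not in $K$ the side of its vertices outside $Y$. Two such triangles that share a point outside $\bigcup K$ also share a vertex outside $Y$, so they have the same side. Hence the side is constant on every component of $\Delta\setminus\bigcup K$.
\end{proof}

\begin{lemma}
\label{complete-lemma}
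If $C_1$ is a sufficiently large absolute constant, then the dynamic program returns an optimal solution.
\end{lemma}
\begin{proof}
Fix an optimal labeled triangulation $\DT{S}$ and the weights $\omega$ of Lemma~\ref{weight-lemma}. We describe choices in \eqref{recurrence} that assemble it. With every subproblem $(Q,R)$ we keep a subgraph $\Gamma$ of $\DT{S}$ that has vertex set $X(Q)$ and no isolated vertex. Initially $Q=\emptyset$ and $\Gamma$ is the boundary of $\Delta$. Note that every triangle of $\DT{S}$ either lies in $\overline R$ or avoids $R$, and that every point of $S$ in $\overline R\setminus R$ belongs to $X(Q)$.

If $S\cap R=\emptyset$, we add all triangles of $\DT{S}$ in $\overline R$. This completes the room and leaves $X(Q)$ unchanged. Otherwise we apply Lemma~\ref{separator-lemma}, with weight $\omega$ on $(S\cap R)\cup X(Q)$ and mass $\omega^2$ on $S\cap R$; all other weights and masses are zero. We obtain $Q'$ by adding to $Q$ the triangles of $K$ that lie in $\overline R$. Each room of $Q'$ inside $R$ has at most $3/4$ of the mass of $R$, and in particular $Q'\neq Q$.

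We obtain $\Gamma'$ by adding to $\Gamma$ the edges of $U$ that have an endpoint in $R$. Both ends of such an edge are in $R\cup X(Q)$, so $\Gamma'$ has vertex set $X(Q')$. If all vertices of $U$ are in $R$, then we have added one component. If not, then every new vertex is connected to $X(Q)$ along $U$, and we have added none.

Follow one branch of this recursion, and let $J$ be its number of separator steps. After $j$ steps the mass of the room is $O((3/4)^jW^2)$. A nonzero mass is at least $\lambda_h^2=W^2/2^h$, so $J=O(h+1)$. Let $\Lambda_j$ be the $\omega$-length of $\Gamma$ after $j$ steps. At that time $\sum_{v\in X(Q)}\omega(v)^2\leqslant\lambda_0\Lambda_j$, and therefore
\[
\Lambda_0\leqslant6\lambda_0,\qquad
\Lambda_j\leqslant\Lambda_{j+1}\leqslant\Lambda_j+O\bigl((3/4)^{j/2}W+\sqrt{\lambda_0\Lambda_j}\bigr).
\]
Summing gives $\Lambda_J=O(W+J\sqrt{\lambda_0\Lambda_J})$. By \eqref{lambda-eq}, this implies $\Lambda_J=O(W+J^2\lambda_0)=O(W)$. Every graph on the branch has price at most $\Lambda_J+(J+1)\lambda_0=O(W)$. Thus all the patches that we used belong to $\mathcal P$.
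\end{proof}

\subsection{Computing the Nets}
\label{net-section}

Given $G_0,\dots,G_{h-1}$, we can now solve triangle selection in $2^{O(W)}$ time. The argument used only that $|S|\leqslant5\cdot2^h$, so it also works with the size bound $|S|\leqslant2^{h+1}+3$. This is enough to build the next net.

A round of the greedy construction of $G_h$ asks for a matching $M$ of $2^h$ edges, in some $\DT{S}$, that avoids the current graph $G$. Deleting points does not destroy Delaunay edges between the remaining points. So we may assume that $S$ consists of $F$ and the vertices of $M$, and then $|S|\leqslant2^{h+1}+3$.

We express this question as triangle selection. The label of a triangle assigns a symbol from $\{0,1,2\}$ to each end of each of its edges. Two triangles that disagree on a common edge form a forbidden pair. At each corner $u$ that $\rho_u$ does not enter, the two symbols at $u$, in counterclockwise order, must be one of $00$, $01$, $02$, $12$, $22$; otherwise the triangle costs $\infty$. This says precisely that the symbols around $u$, read from $\rho_u$, are nondecreasing and contain at most one $1$. Hence the edges with symbol $1$ at both ends form a matching, and every matching of $\DT{S}$ arises in this way. Each such edge that is not in $G$ contributes $-1/2$ to the costs of its two triangles, or $-1$ to its only triangle if it is a side of $\Delta$. The optimum is at most $-2^h$ exactly when the desired matching exists, and in that case we can read one off.

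There are at most $n^2$ rounds. So for $i=0,1,\dots,h-1$ in turn, we compute $G_i$ from $G_0,\dots,G_{i-1}$ in $2^{O(2^{i/2}\lambda_i)}$ time. For $i=0$ no net is needed. The constants do not grow with $i$, since every greedy net is sparse with the same $C_0$. By \eqref{lambda-eq} we have $2^{i/2}\lambda_i=O(W)$ for all $i\leqslant h$. Thus triangle selection takes $(2n/k)^{O(\sqrt k)}$ time in total.

To find a minimum consistent subset, we try the size bounds $1,2,3,\dots$ until the optimal cost is zero. By the same estimate, every trial respects the time bound of the last one. Since $\sqrt x\log(2/x)$ is bounded on $(0,1]$, we also have $\sqrt k\log(2n/k)=O(\sqrt n)$. This gives our main result.

\begin{theorem}
\label{main-thr}
There is a deterministic algorithm that, given $n$ colored points in the plane, finds a minimum consistent subset in $(2n/k)^{O(\sqrt k)}$ time, where $k$ is the size of that subset. In particular, it always runs in $2^{O(\sqrt n)}$ time.
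\end{theorem}

{\noindent\bf Remark 1.} Theorem~\ref{main-thr} also holds if only one nearest point must have the right color. Let $C$ be a circle centered at an input point $p$ through another input point, and let $D$ be its closed disk. We choose $F$ outside all such disks, and membership in $C$ and $D$ refers to the unperturbed points. Call a point of $C$ {\em wrong} if its color differs from that of $p$. We must exclude that $S\cap D$ is nonempty and consists of wrong points. There are three cases.
\begin{itemize}
\item For a wrong point $q$, the event $S\cap D=\{q\}$ is counted as before, using disks that cut out $P\cap D$ and $(P\cap D)\setminus\{q\}$.
\item For wrong points $q,q'$, we have $S\cap D=\{q,q'\}$ exactly when $qq'$ is an edge of $\DT{S}$ whose two opposite vertices are outside $D$. Indeed, if they are outside $D$, then any third point of $D$ lies inside one of the two circumcircles. We forbid these pairs of triangles.
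\item $\DT{S}$ has a triangle inscribed in $C$ exactly when $S\cap D$ consists of three or more points of $C$. The inscribed triangles then triangulate the convex hull of these points. Let the label of a triangle point to one of its edges or to none. Using forbidden pairs, we require every inscribed triangle with three wrong vertices to point to an inscribed neighbor that does not point back. The dual graph of a triangulated polygon is a tree, so this is possible exactly when some point of $S\cap C$ is not wrong. A triangle is inscribed in at most one circle, so four labels suffice.
\end{itemize}

{\noindent\bf Remark 2.} Given $n$ sites and $N$ disks with real weights, Lemma~\ref{euler-lemma} lets us choose a nonempty set $S$ of at most $k$ sites that minimizes the total weight of the disks it hits, in $(2n/k)^{O(\sqrt k)}N^{O(1)}$ time. This covers weighted hitting set for disks: give the disks large negative weights, and charge for a site through a tiny disk around it. It also covers discrete $k$-median, discrete $k$-means, and uncapacitated facility location. Indeed, if $d_1<\dots<d_r$ are the distances from a client to the sites, then its distance to $S$ is $d_r$ minus the sum of $d_{i+1}-d_i$ over those $i<r$ for which $S$ hits the closed disk of radius $d_i$ around it. Squared distances are handled in the same way.

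\section{A Matching Lower Bound}
\label{lower-section}

We now show that the exponent in Theorem~\ref{main-thr} cannot be improved in any range of $k$. This extends the planar bound of Chitnis~\cite{Chitnis}. We reduce from Marx's {\em grid tiling} problem~\cite{Marx}. Write $[q]=\{1,\dots,q\}$. Given sets $A_{ij}\subseteq[q]^2$ for $i,j\in[g]$, the problem asks for values $x_1,\dots,x_g$ and $y_1,\dots,y_g$ with $(x_j,y_i)\in A_{ij}$ for all $i,j$. It is essential that the number of points per cell does not depend on $g$.

\begin{lemma}
\label{tiling-lemma}
Given a grid tiling instance with $g\geqslant2$ and $q\geqslant8$, and an integer $n\geqslant2g^2q^2$, we can construct in $n^{O(1)}$ time a set of $n$ red and blue points that has a consistent subset of size at most $g^2+6g(g-1)$ if and only if the instance is solvable. This holds under both conventions for ties.
\end{lemma}
\begin{proof}
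Let $\varepsilon=1/(100q^2)$. The positions $(4i,4j)$, for $i,j\in[g]$, are the {\em red nodes}. The $2g(g-1)$ midpoints between horizontally or vertically consecutive red nodes are the {\em blue nodes}. We place three kinds of points.
\begin{itemize}
\item {\em Candidates.} The red node $a=(4i,4j)$ gets the red points $a+\varepsilon\alpha$ for $\alpha\in A_{ij}$. A blue node $b$ gets the blue points $b-\varepsilon\beta$, where $\beta\in[q]\times\{0\}$ if its red neighbors are in a row, and $\beta\in\{0\}\times[q]$ if they are in a column.
\item {\em Tests.} For a red node $a$ and a blue node $a+2e$, where $e$ is a unit vector, we place a red point at $a+(1-\varepsilon/4)e$ and a blue point at $a+(1+\varepsilon/4)e$.
\item {\em Guards.} For a blue node $b$, let $f$ be a unit vector perpendicular to the line through its red neighbors. We choose an {\em anchor} $o$ within distance $0.01$ of $b+f/2$, and place a red point at $o-\delta f$ and a blue point at $o+\delta f$.
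\end{itemize}
These are at most $g^2(q^2+2q+12)\leqslant n$ points. To reach exactly $n$, we give one blue node in a row further candidates, with $\beta=(1,1/n),(1,2/n),\dots$

We choose the anchors so that no two share a coordinate, and no anchor is equidistant from two other points among the candidates, tests, and anchors. Each new anchor has to avoid $O(n^2)$ lines and circles, so it can be found on a grid of spacing $n^{-O(1)}$. All coordinates then have a common denominator $n^{O(1)}$. Hence, for a small enough $\delta=n^{-O(1)}$, the two guards of an anchor are each other's nearest points, and no bisector of two other input points meets the segment between them.

Every point is within $0.02$ of its nominal position $a$, $b$, $a+e$, or $b+f/2$. From $a+e$, the nodes $a$ and $a+2e$ are at distance $1$, and all other nominal positions are at distance at least $\sqrt5/2>1.11$. Thus a test is closer to every candidate of its two nodes than to any other point except its twin. For candidates $r=a+\varepsilon\alpha$ and $s=a+2e-\varepsilon\beta$, and a test $z=a+(1\pm\varepsilon/4)e$, expanding the squares gives
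\[
|zr|^2-|zs|^2=\pm\varepsilon-2\varepsilon\,(\alpha-\beta)\cdot e+\xi,\qquad|\xi|\leqslant3\varepsilon^2q^2<\varepsilon.
\]
The number $(\alpha-\beta)\cdot e$ is an integer. If it is zero, then each of the two tests is strictly closer to the candidate of its own color, and we say that $r$ and $s$ {\em agree}. Otherwise both tests are strictly closer to the same candidate. The tiling instance is solvable exactly when we can pick one candidate per node so that all neighbors agree. Such a choice, together with all guards, is a consistent subset of size $g^2+6g(g-1)$.

Conversely, let $S$ be a consistent subset of at most this size. It contains both guards of every anchor, since otherwise they would have the same unique nearest point in $S$. It contains a candidate of every blue node, since otherwise those candidates would be nearest to the red guard of that node. Group every red node's candidates with the tests next to that node. These $g^2$ groups are disjoint. The set $S$ meets each of them, since otherwise a red test of the group would be nearest to a blue candidate.

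This accounts for all points of $S$. So $S$ has exactly one candidate of each blue node and exactly one point of each group. That point is not a test, because the twin of the test would be misclassified. Thus $S$ picks one candidate per node and no test, and the tests force all neighbors to agree.
\end{proof}

By ETH and the sparsification lemma~\cite{IPZ}, there is a constant $c_0>0$ such that satisfiability of 3-CNF formulas with at most $N$ variables and at most $N$ clauses cannot be decided in $O(2^{c_0N})$ time. If $gz\geqslant N$, such a formula becomes a grid tiling instance with $q=8^z$ in the standard way. Split the variables into $g$ groups of size at most $z$, and do the same with the clauses. Let $x_j$ encode an assignment to the $j$th group of variables, and let $y_i$ encode an assignment to the at most $3z$ variables of the $i$th group of clauses. Put $(x,y)$ in $A_{ij}$ if $y$ satisfies its clauses and coincides with $x$ on common variables.

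Call an integer function $\kappa$ {\em regular} if it is nondecreasing, unbounded, computable in $n^{O(1)}$ time, and satisfies $1\leqslant\kappa(n)\leqslant n$ and $\kappa(n+1)\leqslant2\kappa(n)$. Put $L(n)=\log(2n/\kappa(n))$ and $\Phi(n)=\sqrt{\kappa(n)}\,L(n)$. Then $\Phi(n+1)\leqslant3\Phi(n)$, and $\log n\leqslant L(n)+\log\kappa(n)=o(\Phi(n))$.

Given a formula with $N$ large, take the least $n$ with $\Phi(n)\geqslant192N$. Then $\Phi(n)\leqslant576N$ and $n=2^{o(N)}$. Set $g=\lfloor\sqrt{\kappa(n)}/16\rfloor$ and $z=\lceil L(n)/6\rceil$. We get
\[
gz\geqslant\frac{\Phi(n)}{192}\geqslant N,\qquad
2g^2q^2\leqslant2\cdot\frac{\kappa(n)}{256}\cdot\frac{128n}{\kappa(n)}=n,\qquad
g^2+6g(g-1)\leqslant\kappa(n).
\]
So Lemma~\ref{tiling-lemma} turns the formula, in $2^{o(N)}$ time, into an equivalent instance with $n$ points and a size bound $k=\Theta(\kappa(n))$ with $k\leqslant\kappa(n)$. Solving it in $O(2^{c\Phi(n)})$ time, with $c=c_0/600$, would contradict the choice of $c_0$. We conclude the following.

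\begin{theorem}
\label{lower-thr}
Assume ETH. There is a constant $c>0$ such that, for every regular function $\kappa$, no algorithm decides in $O\bigl((2n/\kappa(n))^{c\sqrt{\kappa(n)}}\bigr)$ time whether $n$ two-colored points in the plane have a consistent subset of size at most a given $k\leqslant\kappa(n)$. In particular, the problem has no $2^{o(\sqrt n)}$-time algorithm.
\end{theorem}

\section{Edge-Disjoint Delaunay Matchings}
\label{matching-section}

It remains to prove the bound that makes greedy nets sparse. Let $P$ be any set of $n$ points in general position. A {\em Delaunay matching} is a matching contained in $\DT{S}$ for some subset $S\subseteq P$. Each of its edges has a {\em witness disk}, which has the two endpoints on its boundary and no vertex of the matching in its interior.

\begin{theorem}
\label{matching-thr}
Every family of pairwise edge-disjoint Delaunay matchings of $P$, each with $\ell\geqslant1$ edges, has $O((n/\ell)^4)$ members.
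\end{theorem}

A witness disk may contain many points of $P$, so we cannot simply count the disks with few points. We show instead that a typical witness disk contains few vertices of many other matchings that cover its endpoints. The reason is that few points can lie on three disks, from three subsets, each of which is empty of its own subset and has many points of the other two.

Let $S_1,S_2,S_3\subseteq P$, and let $w\geqslant3$ be an integer. A point $u\in S_1\cap S_2\cap S_3$ is {\em contested} if it lies on the boundaries of disks $D_1,D_2,D_3$ such that the interior of $D_i$ contains no point of $S_i$ and at least $w$ points of $S_j$ for each $j\neq i$.

\begin{lemma}
\label{three-lemma}
If $S_1,S_2,S_3$ have at most $m$ points each, then at most $450\,m/w$ points are contested.
\end{lemma}
\begin{proof}
Fix the three disks of every contested point. Form $R_j$ by taking each point of $S_j$ independently with probability $3/w$, and let $R=R_1\cup R_2\cup R_3$. A contested point {\em survives} if, for all $i\neq j$, the interior of its disk $D_i$ contains a point of $R_j$. This has probability at least $1-6e^{-3}>2/3$. We show that at most $33|R|$ points survive, whatever the samples are. Since the expectation of $|R|$ is at most $9m/w$, the lemma follows.

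Let $U$ be the set of survivors outside $R$. Let $R'$ be one of the four sets $R$, $R_1\cup R_2$, $R_1\cup R_3$, $R_2\cup R_3$. Call $u\in U$ {\em special for $R'$} if, in $\DT{U\cup R'}$, it has at least three neighbors in $R'$ or forms a triangle with two points of $R'$. A bipartite planar graph has at most twice as many edges as vertices, so at most $2|R'|$ points are of the first kind. There are at most $3|R'|$ edges within $R'$, so at most $6|R'|$ points are of the second kind. Altogether at most $32|R|$ points are special. It suffices to prove that every $u\in U$ is special for some $R'$.

Suppose that $u$ is not. Let $V$ be the closed Voronoi cell of $u$ with respect to $U$, and let $x_i$ be the center of the disk $D_i$ of $u$. Since $U\subseteq S_i$, we have $x_i\in V$. For $r\in R$ put
\[
C_r=\{x\in V\mid|xr|<|xu|\}.
\]
This set is convex and relatively open in $V$, and it contains $x_i$ exactly when $r$ is interior to $D_i$. In particular, $x_i\notin C_r$ if $r\in S_i$.

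We claim that, for each of the four sets $R'$, the union $\bigcup_{r\in R'}C_r$ is a disjoint union of at most two of its members. The Voronoi cell of $u$ with respect to $U\cup R'$ is $V\setminus\bigcup_{r\in R'}C_r$, and it is determined by the Delaunay neighbors of $u$. So the union is unchanged if we keep only the neighbors of $u$ in $R'$, of which there are at most two. Suppose that there are two, $r$ and $r'$, and that $C_r$ meets $C_{r'}$. Consider the affine map
\[
x\mapsto\bigl(|xu|^2-|xr|^2,\ |xu|^2-|xr'|^2\bigr).
\]
Its signs are $(+,+)$ on $C_r\cap C_{r'}$. They are $(0,-)$ and $(-,0)$ at interior points of the Voronoi edges that $u$ shares with $r$ and $r'$. Some convex combination of three such points is mapped to $(0,0)$. It lies in $V\setminus(C_r\cup C_{r'})$, which is the cell of $u$, and it is equidistant from $u,r,r'$. Then $urr'$ is a Delaunay triangle, and $u$ is special. This proves the claim.

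Since $u$ survives, each of the four unions contains $x_1,x_2,x_3$. By the claim for $R'=R$, one of the at most two sets, call it $C_r$, contains two centers, say $x_1$ and $x_2$. It does not contain all three, because $r$ belongs to some $S_i$. So there is a second set $C_{r'}$, and it contains $x_3$. By the claim for $R'=R_1\cup R_2$, some $C_s$ with $s\in S_1\cup S_2$ contains two centers. They cannot be $x_1$ and $x_2$. Hence the convex set $C_s$ meets both $C_r$ and $C_{r'}$. But it is contained in the union of these two disjoint relatively open sets, a contradiction.
\end{proof}

We also need the following case of the Clarkson--Shor bound~\cite{CS}.

\begin{lemma}
\label{shallow-lemma}
Among $N$ points in general position, at most $24Nw$ pairs lie on the boundary of a disk with fewer than $2w$ of the points in its interior.
\end{lemma}
\begin{proof}
Sample each point with probability $p=1/(2w)$. Each such pair is a Delaunay edge of the sample with probability at least $p^2(1-p)^{2w}\geqslant p^2/4$. The expected number of Delaunay edges is at most $3pN$.
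\end{proof}

\begin{proof}[Proof of Theorem~\ref{matching-thr}]
Let $M_1,\dots,M_t$ be the matchings, and let $S_i$ be the vertex set of $M_i$. Put
\[
m=2\ell,\qquad I=tm,\qquad d=I/n,\qquad w=\lceil1024\cdot450\,(n/m)^2\rceil,
\]
and note that $t/d=n/m\geqslant1$. An {\em incidence} is a pair $(u,i)$ with $u\in S_i$, so there are $I$ incidences. Fix a witness disk for every edge, and let $D(u,i)$ be the witness disk of the edge of $M_i$ at $u$. An index $j$ {\em supports} $(u,i)$ if $u\in S_j$ and the interior of $D(u,i)$ contains fewer than $w$ points of $S_j$. An incidence is {\em weak} if fewer than $d/96$ indices support it.

We first show that at most $I/4$ incidences are weak. Let $B_u$ be the set of indices $i$ for which $(u,i)$ is weak, and let $b_u=|B_u|$. The points with $b_u<d/8$ account for at most $nd/8=I/8$ weak incidences. Consider a point with $b_u\geqslant d/8$. There are six ordered pairs of positions in a triple, so the number of triples in $B_u^3$ in which no entry supports the incidence of another entry is at least
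\[
b_u^3-6\,b_u^2\cdot\frac d{96}\geqslant\frac{b_u^3}2\geqslant\frac{b_ud^2}{128}.
\]
For each such triple $(i_1,i_2,i_3)$, the point $u$ is contested with respect to $S_{i_1},S_{i_2},S_{i_3}$. Summing Lemma~\ref{three-lemma} over all $t^3$ triples of indices gives
\[
\sum_{u:\,b_u\geqslant d/8}b_u\leqslant\frac{128}{d^2}\cdot t^3\cdot\frac{450\,m}{w}=\frac{128\cdot450\,(n/m)^2}{w}\cdot I\leqslant\frac I8.
\]

The matchings have $I/2$ edges in total, and these are all distinct. So there are at least $I/4$ distinct edges $uv\in M_i$ for which neither $(u,i)$ nor $(v,i)$ is weak. For each of them there are at least $(d/96)^2$ pairs $(j,j')$ such that $j$ supports $(u,i)$ and $j'$ supports $(v,i)$. For such a pair, both $u$ and $v$ belong to $S_j\cup S_{j'}$, and the witness disk of $uv$ has fewer than $2w$ points of this set in its interior. By Lemma~\ref{shallow-lemma}, one pair $(j,j')$ serves at most $48mw$ edges. Therefore
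\[
\frac I4\Bigl(\frac d{96}\Bigr)^2\leqslant48\,t^2mw.
\]
Since $I=tm$, this gives $t=O\bigl(w\,(t/d)^2\bigr)=O\bigl((n/m)^4\bigr)$.
\end{proof}

\end{document}
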